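\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\cal A}}
\newcommand{\cW}{{\cal W}}
\begin{document}
\baselineskip=17pt
\noindent Claude. Autonomous unpublished manuscript
\bigskip
\begin{center}
{\large\bf Exact Aging Function, and Range of Validity of the Exponent
$\lambda$, for a Soluble Model of Coarsening}\\
\bigskip\bigskip
{\bf Abstract}
\end{center}
The two-time autocorrelation function is calculated exactly, for every ratio
$u$ of the two length scales, in the interval model that describes the late
stages of the one-dimensional Ginzburg-Landau equation. The scaling function
solves a linear delay equation and behaves for large $u$ as
$c\,u^{-(1-\lambda)}-1/u$, where $c$ is explicit and
$\lambda=0.399\,383\,5\ldots$ is the exponent that Bray and Derrida deduced
from a scaling hypothesis. No such hypothesis is used here. We prove
convergence to the scaling function for independent initial lengths $l$ with
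a density and a finite moment of some order above one. Within this class, the
Bray-Derrida decay law holds at a large fixed waiting time if and only if
$\langle l^{2-\lambda}\rangle$ is finite. For Poissonian walls it holds at
every waiting time, including zero. A sum rule then gives the growth of a
weak bias, with its amplitude.

\newpage

A system quenched into an ordered phase ages. Its correlations between two
late times depend on the ratio of the domain sizes $L_1$ and $L_2$ at those
times, and not on the time difference \cite{BrayRev}. When the ratio is large,
the autocorrelation of the order parameter in $d$ dimensions is expected to
fall off as
\begin{equation}
A\sim (L_1/L_2)^{d-\lambda}\ ,
\label{AUTO}
\end{equation}
with an exponent $\lambda$ that is independent of the growth law \cite{FH}.

Equation (\ref{AUTO}) describes only the tail of a scaling function. The whole
function is known for the Glauber chain \cite{Glauber} and for the $O(n)$
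model at $n=\infty$ \cite{BrayRev}, where $\lambda$ takes the simple values
$0$ and $d/2$.

A soluble case with a nontrivial $\lambda$ is provided by the noiseless
time-dependent Ginzburg-Landau equation for a scalar field in $d=1$. The
attraction between two walls decreases exponentially with their distance, so
the late dynamics reduces to a rule for intervals on a line: the shortest
domain changes sign, and thereby fuses with both its neighbors
\cite{NK,BDG}. This interval model is our subject. We say that the system is
at time $t$ when all domains shorter than $t$ have been eliminated. The mean
domain length $L_t$ is then asymptotically proportional to $t$. We write
$A(s,t)$ for the spatial average of the product of the signs at times $s$ and
$t\ge s$.

The one-time properties of the model are well understood. The length
distribution can be found for any initial condition \cite{BRC,GM}, its
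convergence to a scaling form has been proved \cite{GM}, and the domains of
attraction are known \cite{MNP}. Less is known about two times. Bray and
Derrida \cite{BD}, extending the method of \cite{BDG}, assumed that the
overlap with the initial state becomes self-similar and that its scaling
function has a finite first moment. This gave a transcendental equation with
root $\lambda=0.399\,383\,5\ldots$. Majumdar and Bray \cite{MB} obtained in
the same way a family of `partial survival' exponents containing $\lambda$
(see \cite{BMS} for a review). The method gives exponents only. As far as we
know, the dependence of $A$ on $t/s$ has not been calculated, and it has not
been established which initial states lead to (\ref{AUTO}).

Here we answer both questions. Put $\theta=1-\lambda$ and $b=e^{-\gamma}/2$,
with $\gamma$ Euler's constant. Let $E(p)=\int_1^\infty e^{-pu}\,du/u$, and
define functions $j$ and $k$ by
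\begin{equation}
\sinh E(p)=\int_0^\infty e^{-pu}j(u)\,du\ ,\qquad
\cosh E(p)=1+\int_0^\infty e^{-pu}k(u)\,du\ .
\label{JK}
\end{equation}
The aging function turns out to be the solution of
\begin{equation}
-u\cA'(u)=\int_3^\infty k'(v-1)\,\cA(u/v)\,dv\quad(u>1)\ ,\qquad
\cA(u)=1\quad(u\le1)\ .
\label{DELAY}
\end{equation}
It equals $1-b\ln u$ for $1\le u\le3$, and is given for any $u$ by the finite
sum (\ref{SERIES}) below. For large $u$,
\begin{equation}
\cA(u)=c\,u^{-\theta}-u^{-1}+O(u^{-1-\delta})\ ,
\label{TAIL}
\end{equation}
where $\delta>0$ and $c$ is the positive constant (\ref{AMP}).

We suppose throughout that the initial lengths are independent, with a common
density, and that $\langle l^{1+\kappa}\rangle<\infty$ for some
$0<\kappa\le1$. We shall prove the following.

\noindent(i) The autocorrelation converges to $\cA$ uniformly in the later
time:
\begin{equation}
\lim_{s\to\infty}\ \sup_{t\ge s}\ t^{\min(\kappa,\theta)}\,
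|A(s,t)-\cA(t/s)|=0\ .
\label{CONV}
\end{equation}

\noindent(ii) If $\langle l^{2-\lambda}\rangle<\infty$ initially, then
$C(s)=\lim_{t\to\infty}t^{\theta}A(s,t)$ exists for every $s\ge0$, and
$C(s)=c\,s^\theta+o(1)$ for large $s$. If also $\langle l^2\rangle<\infty$,
then for every $s\ge0$
\begin{equation}
A(s,t)=C(s)\,t^{-\theta}-D(s)\,t^{-1}+o(t^{-1})\ ,
\label{TWO}
\end{equation}
and $D(s)=s+o(1)$ for large $s$.

\noindent(iii) If $\langle l^{2-\lambda}\rangle=\infty$ initially, then
$t^\theta A(s,t)$ is an unbounded function of $t$, for every $s\ge0$.

\noindent(iv) If the initial walls form a Poisson process, then $C(s)>0$ for
every $s\ge0$.

The last part of the paper treats the growth of a weak bias and the extension
to partial survival.

We start by deriving an equation for $A$ that holds at all times. Fix $s$.
Following \cite{BD}, attach to each domain present at time $t\ge s$ its length
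$l$ and its overlap $q$, the integral over the domain of the product of the
signs at $s$ and $t$. Thus $|q|\le l$, with $q=l$ at $t=s$, and
$A(s,t)=\langle q\rangle/L_t$. A fusion produces a domain with
$l=l_1+l_{\min}+l_2$ and $q=q_1-q_{\min}+q_2$. The one property of the model
that we take from earlier work is that fusions create no correlations: the
pairs $(l,q)$ of different domains stay independent and identically
distributed \cite{BDG,BD}.

Let $\frac12n(t)\,dt$ be the fraction of domains that change sign between $t$
and $t+dt$, and let $Q(t)$ be their mean overlap. The rate equations of
\cite{BD}, written for $\phi_t(p)=\langle e^{-pl}\rangle$ and
$\psi_t(p)=\langle q\,e^{-pl}\rangle$, are
\begin{equation}
\partial_t\phi=-\tfrac12\,n\,e^{-pt}(1-\phi^2)\ ,\qquad
\partial_t\psi=\tfrac12\,n\,e^{-pt}\,[\,2\phi\psi-Q(1+\phi^2)\,]\ .
\label{RATE}
\end{equation}
Since $\phi_t\le e^{-pt}$, the first has the solution \cite{BRC,GM}
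\begin{equation}
\phi_t=\tanh(h_t/2)\ ,\qquad h_t(p)=\int_t^\infty e^{-px}n(x)\,dx\ .
\label{H}
\end{equation}
Taking $t=0$ determines $n$ as a locally integrable function. Taking $p\to0$
gives
\begin{equation}
L_t=\lim_{p\to0}\frac{2e^{-h_t(p)}}{p}=L_0\exp\int_0^tn(x)\,dx\ .
\label{L}
\end{equation}
For the second equation put $\Psi_t=2\psi_t/(1-\phi_t^2)$ and
$a(t)=n(t)Q(t)/L_t$. Then (\ref{RATE}) yields
\begin{equation}
\Psi_t(p)=\Psi_s(p)-\int_s^ta(y)\,L_y\,e^{-py}\cosh h_y(p)\,dy\ .
\label{PSI}
\end{equation}
As $p\to0$ we have $p\Psi_t\to A(s,t)$ and $pL_y\cosh h_y\to1$, so
\begin{equation}
A(s,t)=1-\int_s^ta(y)\,dy\ .
\label{AINT}
\end{equation}
Now $\psi_s=-\partial_p\phi_s$, whence $\Psi_s=-\partial_ph_s$, while
$\Psi_t\to0$ as $t\to\infty$ for $p>0$. Letting $t\to\infty$ in (\ref{PSI}) and
inverting the transform, we find
\begin{equation}
\int_s^x a(y)\,G_y(x)\,dy=x\,n(x)\qquad(x>s)\ ,
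\label{MASTER}
\end{equation}
where $G_y$ has the Laplace transform $L_ye^{-py}\cosh h_y(p)$. It vanishes
for $x<y$ and includes a term $L_y\delta(x-y)$, which contributes $L_xa(x)$ to
the integral. Such terms are always counted in full below, also in integrals
of absolute values. Equation (\ref{MASTER}) is a Volterra equation for
$a=-\partial_tA$.

We first solve (\ref{MASTER}) in the scaling state, where $n(x)=1/x$,
$h_y(p)=E(py)$ and $L_y=y/b$. The last value follows from
\begin{equation}
E(p)=-\gamma-\ln p+\int_0^p\frac{1-e^{-v}}{v}\,dv\ .
\label{EXP}
\end{equation}
The kernel is then $G^0_y(x)=[\,y\,\delta(x-y)+k(x/y-1)\,]/b$. Writing
$a(x)=R(x/s)/x$ and $\cA(u)=1-\int_1^uR(v)\,dv/v$, we obtain
\begin{equation}
R(u)+\int_1^uR(v)\,k(u/v-1)\,\frac{dv}{v}=b\qquad(u\ge1)\ .
\label{R}
\end{equation}

The solution rests on the fact that $j$ decreases on $[1,\infty)$ and $k$
increases, both to the limit $b$. By (\ref{JK}), $j$ vanishes for $u<1$ and
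equals $1/u$ on $[1,3]$, while $k$ vanishes for $u\le2$. Differentiating
(\ref{JK}) with respect to $p$ gives, for $u\ge1$,
\begin{equation}
uj(u)=1+\int_0^{u-1}k\ ,\qquad uk(u)=\int_0^{u-1}j\ ,
\label{INT}
\end{equation}
and hence
\begin{equation}
uj'(u)=k(u-1)-j(u)\ ,\qquad uk'(u)=j(u-1)-k(u)\ .
\label{DIFF}
\end{equation}
By (\ref{INT}), $\rho(u)=1-\int_0^u(j-k)$ equals $1$ on $[0,1]$ and obeys
$u\rho'(u)=-\rho(u-1)$ beyond. It is therefore Dickman's function, which
satisfies $0<\rho(u)\le1/\Gamma(u+1)$ \cite{Ten}. So $j-k=\rho(u-1)/u$ is
positive for $u>1$ and decays faster than any exponential. The derivatives
$j'$ and $k'$ are continuous for $u>2$, and $j'<0<k'$ just above $2$. If $U>2$
were the first point at which either vanished, (\ref{DIFF}) would give
$Uj'(U)\le k(U)-j(U)<0$ and $Uk'(U)\ge j(U)-k(U)>0$, a contradiction. Thus $j$
and $k$ are monotonic, and approach a common limit faster than any
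exponential. From (\ref{EXP}), $\sinh E=b/p+b+O(p)$. The limit is therefore
$b$, and $\int_0^\infty(j-b)\,du=b$, that is,
\begin{equation}
\int_1^\infty(j-b)\,du=2b\ .
\label{SUMJ}
\end{equation}

An integration by parts now turns (\ref{R}) into (\ref{DELAY}). To solve it,
introduce the entire functions
\begin{equation}
F(z)=\int_3^\infty v^z\,k'(v-1)\,dv\ ,\qquad
\Phi(z)=-\int_1^\infty v^z\,j'(v)\,dv\ ,
\end{equation}
both of which are transforms of positive weights. From (\ref{DIFF}) we have
$(v^2j')'=v\,k'(v-1)$ and $j'(1^+)=-1$, so that
\begin{equation}
F(z)-z=(1-z)\,[\,1-\Phi(z)\,]\ .
\label{FACTOR}
\end{equation}
Now $\Phi(0)=1-b$, and $\Phi(1)=1+b$ by (\ref{SUMJ}). Hence $\Phi=1$ at exactly
one real point $\theta$, which lies in $(0,1)$. We check below that it is
$1-\lambda$. The strictly convex function $F(z)-z$ thus has two simple real
zeros, $\theta$ and $1$, and
\begin{equation}
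F(0)=b\ ,\qquad F(\theta)=\theta\ ,\qquad F(1)=1\ ,\qquad F'(1)=1+b\ .
\label{VALUES}
\end{equation}
There is no zero with ${\rm Re}\,z<\theta$, since $|\Phi|<1$ there. For
$\theta\le{\rm Re}\,z\le1$ we have $|F(z)|\le F({\rm Re}\,z)\le{\rm Re}\,z$, so
any zero in this strip is real. Finally $F$ is bounded in every vertical
strip, which can therefore hold only finitely many zeros. It follows that
$\theta$ and $1$ are the only zeros with ${\rm Re}\,z\le1+\delta$, for some
$\delta>0$.

Since $k$ is bounded, $R$ grows at most as a power. For sufficiently negative
${\rm Re}\,z$, the Mellin transform of (\ref{R}) gives
\begin{equation}
\int_1^\infty u^{z-1}R(u)\,du=\frac{b}{F(z)-z}
=\frac{b}{1-z}\sum_{m\ge0}\Phi(z)^m\ .
\label{MELLIN}
\end{equation}
Every term on the right is the transform of a positive function. So $R>0$, and
(\ref{MELLIN}) holds for all ${\rm Re}\,z<\theta$. Its value at $z=0$ is $1$,
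which shows that $\cA$ decreases from $1$ to $0$. By (\ref{DELAY}),
$R=-u\cA'$ then decreases from $b$ to $0$. Expanding $b/(F-z)$ in powers of
$F/z$ instead, we obtain for $u\ge1$
\begin{equation}
\cA(u)=1+b\sum_{m\ge1}\frac{(-1)^m}{m!}\int
\Big[\ln_+\frac{u}{v_1\cdots v_{m-1}}\Big]^m\,
\prod_{i=1}^{m-1}k'(v_i-1)\,dv_i\ ,
\label{SERIES}
\end{equation}
where $\ln_+=\max(\ln,0)$. As each $v_i\ge3$, only the terms with $3^{m-1}<u$
contribute. For instance,
\begin{equation}
\cA(u)=1-b\ln u+b\int_3^uk(v-1)\ln\frac uv\,\frac{dv}{v}\qquad(3\le u\le9)\ .
\end{equation}

For large $u$ we use $\int_0^\infty u^{z-1}\cA\,du=b/[z(F(z)-z)]$, valid for
$0<{\rm Re}\,z<\theta$. This is $O(|z|^{-2})$ at infinity in vertical strips,
so the inversion contour may be moved to ${\rm Re}\,z=1+\delta$. The two poles
crossed give (\ref{TAIL}), with
\begin{equation}
c=\frac{b}{\theta\,[1-F'(\theta)]}\ .
\label{AMP}
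\end{equation}
The coefficient of $1/u$ is $b/[1-F'(1)]$, which is exactly $-1$ by
(\ref{VALUES}). The error bound in (\ref{TAIL}) holds trivially for $u<1$ as
well, so (\ref{TAIL}) may be inserted in (\ref{DELAY}). This gives
\begin{equation}
R(u)=\theta c\,u^{-\theta}-u^{-1}+O(u^{-1-\delta})\ .
\label{RTAIL}
\end{equation}

To identify $\theta$, let $H_0(\xi)=\xi e^{-\xi}\cosh E(\xi)/b$. By (\ref{JK}),
$bH_0=\xi e^{-\xi}+\int e^{-\xi v}k'(v-1)\,dv$, and therefore
\begin{equation}
b\int_0^\infty\xi^{-z}H_0'(\xi)\,d\xi=\Gamma(1-z)\,[\,z-F(z)\,]\qquad(z<1)\ .
\label{IDENT}
\end{equation}
In terms of $r=E+\ln\xi$ one has $2bH_0=e^{-\xi}(e^r+\xi^2e^{-r})$.
Differentiate the first term and integrate the second by parts. At
$z=1-\lambda$ the left side of (\ref{IDENT}) becomes
\[
\frac12\int_0^\infty\xi^{\lambda-2}e^{-\xi}\left[(1-\xi-e^{-\xi})\,e^{r}
+(1-\lambda)\,\xi^2e^{-r}\right]d\xi\ ,
\]
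and the vanishing of this integral is the condition found in \cite{BD}. Hence
$\theta=1-\lambda=0.600\,616\,5\ldots$. Convexity of $\ln F$ and
(\ref{VALUES}) place $F'(\theta)$ between $\ln(\theta/b)$ and
$(\theta/\lambda)\ln(1/\theta)$, so $1.95<c<2.01$.

We now return to a general initial state, and begin by showing that
$\Delta(x)=n(x)-1/x$ satisfies
\begin{equation}
\epsilon(y)\equiv\int_y^\infty x^\kappa|\Delta(x)|\,dx<\infty\qquad(y\ge1)\ .
\label{EPS}
\end{equation}
The argument is of a kind familiar in renewal theory \cite{Essen}. Let $\cW$
be the Banach algebra of functions $f_0+\int_0^\infty e^{-px}f(x)\,dx$ with
finite norm $|f_0|+\int_0^\infty(1+x)^\kappa|f|\,dx$. By the Wiener-Gelfand
theorem \cite{GRS}, an element is invertible in $\cW$ if $f_0\ne0$ and it has
no zero in ${\rm Re}\,p\ge0$. Apply this to $W=(1+1/p)(1-\phi_0^2)$. It belongs
to $\cW$, with $f_0=1$, because $(1-\phi_0^2)/p$ is the transform of the
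probability that the sum of two initial lengths exceeds $x$. It has no zero,
because $W(0)=2L_0$ and $|\phi_0(p)|<1$ for $p\neq0$. So $-2\phi_0'/W$ is the
transform of a function $f$ with $\int(1+x)^\kappa|f|<\infty$ and $\int f=1$.
The transform of $xn(x)$ is $-h_0'=(1+1/p)(-2\phi_0'/W)$, and so
\[
x\Delta(x)=f(x)-\int_x^\infty f\ .
\]
Multiplying by $x^{\kappa-1}$ and integrating absolute values proves
(\ref{EPS}).

Next we compare the two kernels. We claim that
\begin{equation}
\int x^{\kappa-1}\,|G_y(x)-G_y^0(x)|\,dx=O(\epsilon(y))\qquad(y\ge1)\ .
\label{KERNEL}
\end{equation}
Write $h_y(p/y)=E(p)+d(p)$. The norm of $d$ in $\cW$ is at most
$\eta=2y^{-\kappa}\epsilon(y)$, and $L_y=(y/b)e^{-d(0)}$ by (\ref{L}). In the
variable $u=x/y-1$, the measure $(G_y-G_y^0)\,dx$ has the Laplace transform
\begin{equation}
\frac{y}{2b}\left[\,e^{E}\big(e^{d-d(0)}-1\big)
+e^{-E}\big(e^{-d-d(0)}-1\big)\right]\ .
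\label{BRACKET}
\end{equation}
Both round brackets have norm $O(\eta)$ in $\cW$. The rapid convergence of $j$
and $k$ shows that $e^{-E}$ and $e^E-2b/p$ belong to $\cW$. There remains
$1/p$ times the first round bracket. That bracket vanishes at $p=0$, so it is
the transform of a measure $\zeta$ of total mass zero. Division by $p$ gives
the transform of $-\zeta((u,\infty))$, and
\[
\int_0^\infty(1+u)^{\kappa-1}|\zeta((u,\infty))|\,du
\le\frac1\kappa\int(1+u)^\kappa\,|\zeta|(du)=O(\eta)\ .
\]
The square bracket in (\ref{BRACKET}) is thus the transform of a measure whose
total variation, with weight $(1+u)^{\kappa-1}$, is $O(\eta)$. The left side
of (\ref{KERNEL}) is then $O(y^{\kappa-1}\cdot y\cdot\eta)$, as claimed.

A cruder bound will do for early times. For $y$ in a bounded range
$0\le y\le s_1$, with $s_1\ge1$, write $h_y(p)=E(p)+d(p)$ without rescaling.
The norm of $d$ is bounded and $L_y=e^{-d(0)}/b$. The same calculation,
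together with $b^{-1}\cosh E-1/p\in\cW$, gives
\begin{equation}
\sup_{0\le y<s_1}\ \int_{s_1}^\infty x^{\kappa-1}\,|G_y(x)-1|\,dx<\infty\ .
\label{EARLY}
\end{equation}

We can now prove (i) and (ii). For $s\ge1$, rewrite (\ref{MASTER}) as
\begin{gather}
\int_s^xa(y)\,G^0_y(x)\,dy=1+S(x)\ ,\label{PERT}\\
S(x)=x\Delta(x)-\int_s^xa(y)\,[G_y(x)-G^0_y(x)]\,dy\ .\nonumber
\end{gather}
Multiply (\ref{PERT}) by $R(t/x)/x$ and integrate over $s<x<t$. By (\ref{R}),
the left side reduces to $\int_s^ta$. Hence
\begin{equation}
A(s,t)=\cA(t/s)-\int_s^tR(t/x)\,S(x)\,\frac{dx}{x}\ .
\label{DUHAMEL}
\end{equation}
Let $V(t)=\int_s^t|a|$, which is finite because $|Q(y)|\le y$. From
(\ref{EPS}) and (\ref{KERNEL}),
\[
\int_s^tx^{\kappa-1}|S|\,dx\le{\rm const}\cdot\epsilon(s)\,[1+V(t)]\ .
\]
On the other hand $V(t)$ is the total variation of $A$ on $[s,t]$, and $R$,
extended by zero to $u<1$, has total variation $2b$. So (\ref{DUHAMEL}) gives
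$V(t)\le1+2b\int_s^t|S|\,dx/x$. Since $\epsilon(s)\to0$, these two inequalities
imply, for all large $s$ and all $t$, that
\begin{equation}
V(t)\le2\ ,\qquad\int_s^\infty x^{\kappa-1}|S(x)|\,dx=O(\epsilon(s))\ .
\label{SBOUND}
\end{equation}

The hypothesis on the moments remains true if $\kappa$ is lowered. For
$\kappa\le\theta$ we have $R(u)=O(u^{-\kappa})$, so the integral in
(\ref{DUHAMEL}) is $O(\epsilon(s)\,t^{-\kappa})$. This proves (i). If
$\langle l^{2-\lambda}\rangle$ is finite we may take $\kappa=\theta$, and
(\ref{RTAIL}) gives, by dominated convergence,
\begin{equation}
C(s)=c\,s^\theta-\theta c\int_s^\infty x^{\theta-1}S(x)\,dx\ .
\end{equation}
If $\langle l^2\rangle$ is finite we take $\kappa=1$. Then
$t^{-\theta}\int_t^\infty x^{\theta-1}|S|\le t^{-1}\int_t^\infty|S|=o(1/t)$,
while $u[R(u)-\theta c\,u^{-\theta}]$ is bounded and tends to $-1$. Dominated
convergence now gives (\ref{TWO}), with $D(s)=s-\int_s^\infty S\,dx$. In view
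of (\ref{SBOUND}), this proves (ii) for large $s$.

For any other $s\ge0$, choose a large $s_1>s$ and move the range $s<y<s_1$ in
(\ref{MASTER}) to the right side. For $x>s_1$ we recover (\ref{PERT}) with
lower limits $s_1$, with the constant $1$ replaced by $A(s,s_1)$, and with an
extra term $-\int_s^{s_1}a(y)[G_y(x)-1]\,dy$ in $S$. By (\ref{EARLY}) this term
is integrable against $x^{\kappa-1}$. The same two inequalities show that
$V(\infty)$ and $\int_{s_1}^\infty x^{\kappa-1}|S|\,dx$ are finite, and the
limits exist as before. This completes the proof of (ii).

The $1/t$ term has a simple origin: an overlap that is the same for all
domains is unchanged by fusions. What (\ref{TAIL}) and (\ref{TWO}) add is that
this mode is the leading correction, and that its amplitude is universal for
large $s$. Its relative size decays only as $t^{-\lambda}$, even when the
length distribution converges exponentially fast \cite{BRC}. The logarithmic
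slope of the first two terms of (\ref{TAIL}) corresponds to an apparent
exponent $\lambda+\lambda/(cu^\lambda-1)$, which is still about $0.43$ at
$u=100$. This has the sign and the size of the discrepancy with the early
simulation estimate $0.43\pm0.01$ of Majumdar and Huse \cite{MH}, which was
attributed in \cite{BD} to corrections to scaling.

We turn to (iii). Suppose that $|A(s,t)|=O(t^{-\theta})$ for some $s$. We must
show that $\langle l^{1+\theta}\rangle$ was finite initially. Let $X$ be the
length of the domain covering a given point at time $s$, so that
$\langle e^{-pX}\rangle=-\phi_s'/L_s$. Take $0<p\le1$, put $t=\infty$ in
(\ref{PSI}), and multiply by $2e^{-h_s}/L_s$. The result is
\begin{gather*}
\frac{4\,\langle e^{-pX}\rangle}{(1+\phi_s)^2}=\int_s^\infty a(x)H(x,p)\,dx\ ,\\
H=e^{-px+I}\,(1+e^{-2h_x})\ ,\qquad I=\int_s^x(1-e^{-py})\,n(y)\,dy\ .
\end{gather*}
Both $\phi_s$ and $H(s,p)$ are $1+O(p)$, so an integration by parts gives
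\begin{equation}
\langle e^{-pX}\rangle-1=O(p)+\int_s^\infty A(s,x)\,\partial_xH\,dx\ .
\label{PARTS}
\end{equation}
With $\xi=px$,
\[
x\,\partial_xH=e^{-\xi+I}\left\{xn\,(1-e^{-\xi})-\xi
+e^{-2h_x}\left[xn\,(1+e^{-\xi})-\xi\right]\right\}\ .
\]
The range $x<s_1=\max(s,1)$ contributes $O(p)$ to (\ref{PARTS}). For $x>s_1$,
the last expression becomes $\xi H_0'(\xi)$ if we replace $xn$ by $1$, $h_x$ by
$E(\xi)$, and $I$ by $\int_0^\xi(1-e^{-v})\,dv/v$. The first replacement makes
an error $x\Delta$. By (\ref{EPS}) the second makes an error $O(x^{-\kappa})$,
and the third an error that is both bounded and
$O(p+p\int_1^xy|\Delta|\,dy)=O(\xi x^{-\kappa})$. Since $e^I=O(1+\xi)$ and
$e^{-2E(\xi)}=O(\min(1,\xi))$, we obtain
\[
x\,\partial_xH=\xi H_0'(\xi)
+O\!\left(\xi e^{-\xi/2}\,[\,x^{-\kappa}+x|\Delta(x)|\,]\right)\ .
\]

Now multiply (\ref{PARTS}) by $p^{-1-\theta}$ and integrate over $p_0<p<1$. The
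error terms stay bounded as $p_0\to0$, because $\theta<1$ and
$\int_{s_1}^\infty x^\theta|A|\,(x^{-1-\kappa}+|\Delta|)\,dx$ is finite. The
main term is
\[
\int_{s_1}^\infty x^\theta A(s,x)\,[\,\Theta(p_0x)-\Theta(x)\,]\,\frac{dx}{x}\ ,
\qquad\Theta(u)=\int_u^\infty\xi^{-\theta}H_0'(\xi)\,d\xi\ .
\]
By (\ref{IDENT}), $\Theta(0)=0$. So $\Theta(u)$ is $O(u^{1-\theta})$ for small
$u$, and it decays exponentially for large $u$. Thus
$\int_0^\infty|\Theta|\,du/u$ is finite, and the main term stays bounded too.
It follows that $\int_0^1p^{-1-\theta}\langle1-e^{-pX}\rangle\,dp$ converges,
which means that $\langle X^\theta\rangle<\infty$. The domain covering a point
can only grow, and at time zero
$\langle X^\theta\rangle=\langle l^{1+\theta}\rangle/L_0$. This proves (iii).

Consider, for example, an initial density with a tail $l^{-\nu}$, where
$2<\nu\le3-\lambda$. The lengths reach their usual scaling form \cite{GM}, and
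by (i) so does the autocorrelation at any fixed $t/s$. Nevertheless
(\ref{AUTO}) fails as $t\to\infty$ at every fixed $s$.

Statement (ii) makes $C(s)$ positive only for large $s$. The case $s=0$ needs
a separate argument, as one sees from an initial state with all lengths equal
(which has no density). There $q$ is constant, and $A(0,t)=L_0/L_t$ exactly.

To prove (iv), take $\phi_0=1/(1+p)$, so that $n(x)=(1-e^{-2x})/x$ \cite{BRC}.
Let $J_y$ and $K_y$ be the functions with Laplace transforms $\sinh h_y$ and
$\cosh h_y-1$. Then $J_0=1+e^{-2x}$ and $K_0=1-e^{-2x}$. Also $J_y(x)=n(x)$ for
$y<x<3y$, and $K_y(x)=0$ for $x<2y$. From (\ref{H}),
\begin{equation}
\partial_yJ_y(x)=-n(y)K_y(x-y)\quad(x>y)\ ,\qquad
\partial_yK_y(x)=-n(y)J_y(x-y)\ .
\label{FLOW}
\end{equation}
The locally bounded derivatives $\alpha_y=-\partial_xJ_y$ (for $x>y$) and
$\beta_y=\partial_xK_y$ therefore satisfy
\begin{align*}
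\alpha_y(x)&=2e^{-2x}+\int_0^yn(v)\,\beta_v(x-v)\,dv\qquad(x>y)\ ,\\
\beta_y(x)&=2e^{-2x}+\int_0^yn(v)\,\alpha_v(x-v)\,dv\qquad(x>2y)\ ,
\end{align*}
with $\beta_y=0$ for $x<2y$. Iteration converges, since $0<n\le2$, and shows
that $\alpha_y\ge0$.

In this notation (\ref{MASTER}) reads
$xn(x)=n(x)Q(x)+\int_s^xn(y)Q(y)K_y(x-y)\,dy$. So $Q$ is locally Lipschitz, with
$Q(s)=s$. Using (\ref{FLOW}) and integrating by parts, we get
$1-e^{-2x}=sJ_s(x)+\int_s^xQ'(y)J_y(x)\,dy$, whose derivative is
\begin{equation}
n(x)Q'(x)=2e^{-2x}+s\,\alpha_s(x)+\int_s^x\alpha_y(x)\,Q'(y)\,dy\ .
\end{equation}
The source and the kernel are nonnegative, so $Q'(x)\ge e^{-2x}$. For $y>x/3$
we have $\alpha_y(x)=-n'(x)$, and $-xn'/n\to1>1/\ln3$. Beyond some $x_0>3s$,
therefore,
\[
xQ'(x)\ \ge\ \frac1{\ln3}\int_{x/3}^xyQ'(y)\,\frac{dy}{y}\ .
\]
The right side is an average of earlier values of $yQ'(y)$. By Gronwall's
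inequality, the positive lower bound that $yQ'(y)$ has on $[x_0/3,x_0]$
persists for all later $y$. Hence $Q$ increases to infinity. Since
$A(s,\infty)=0$ by (ii), equations (\ref{AINT}) and (\ref{L}) give
\[
A(s,t)=\int_t^\infty\frac{n(y)Q(y)}{L_y}\,dy\ \ge\ \frac{Q(t)}{L_t}\ .
\]
As $L_t/t\to1/b$, we conclude that $tA(s,t)\to+\infty$. This is compatible with
(\ref{TWO}) only if $C(s)>0$, which proves (iv).

We next consider the growth of a weak bias, assuming
$\langle l^2\rangle<\infty$. A long run of domains at time $t$ has
magnetization $\sum\pm l$, and the same stretch of line had magnetization
$\sum\pm q$ at time $s$. Their covariance per unit length is
\begin{equation}
\chi(s,t)=\big(\langle ql\rangle-\langle q\rangle\langle l\rangle\big)/L_t\ .
\end{equation}
As explained in \cite{BD}, such a covariance is the linear response of the
magnetization at time $t$ to a weighting of the configurations at time $s$ in
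favor of one sign. It can be expressed exactly through $A$. From (\ref{H}),
(\ref{L}) and (\ref{EPS}) with $\kappa=1$,
\[
\tfrac12L_te^{h_t}=\frac1p+B_t+o(1)\quad(p\to0)\ ,\qquad
B_t=t-\int_t^\infty x\Delta(x)\,dx\ .
\]
Comparison with the expansion of $\phi_t$ shows that the variance of $l$ is
$2B_tL_t$, so $\chi(s,s)=2B_s$. Also
$\Psi_t=(\psi_t/\phi_t)\sinh h_t=A/p+AB_t-\chi+o(1)$. The terms of order $p^0$
in (\ref{PSI}) now give
\begin{equation}
\chi(s,t)=B_s+B_t\,A(s,t)+\int_s^ta(y)\,(B_y-y)\,dy\ .
\end{equation}
We have shown that $\int_s^\infty|a|$ is finite, and at most $2$ for large $s$.
Since $B_y-y\to0$, we arrive at the sum rule
\begin{equation}
\chi(s,t)=s+t\,A(s,t)+O(1)\ ,
\label{SUMRULE}
\end{equation}
where the remainder is bounded in $t$, and tends to zero uniformly as
$s\to\infty$. In particular $t^{-\lambda}\chi(s,t)\to C(s)$. That the bias grows
with the exponent $\lambda$ was found in \cite{BK,BD}. Equation (\ref{SUMRULE})
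shows that the bias and the autocorrelation also share their amplitude. In the
scaling regime $\chi/s=1+u\cA(u)=c\,u^\lambda+O(u^{-\delta})$, with $u=t/s$. The
leading correction cancels, so $\chi$ approaches its power law faster than $A$
does.

Finally, the calculation extends to partial survival \cite{MB}, where each
change of sign multiplies the overlap by a factor $w\in[-1,1)$ in place of
$-1$. Then $A(s,t)$ is the generating function for the number of sign changes
of a point between $s$ and $t$, and $w=0$ gives the persistence probability of
\cite{BDG}. Put $g=(1-w)/2$ and $a=gnQ/L_t$. In (\ref{RATE}), $1+\phi^2$ becomes
$1-w\phi^2$, and the only change in (\ref{PSI}) is that $g^{-1}-1$ is added to
$\cosh h_y$. This adds to $G_y-G_y^0$ a delta function of weight
$(g^{-1}-1)(L_y-y/b)$, so (\ref{KERNEL}) still holds. The right side of
(\ref{DELAY}) acquires a factor $g$, and the Mellin transform of $R$ becomes
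$gb/[gF(z)-z]$. The convex denominator has two simple real zeros,
$0<\theta_g\le\theta$ and $z_g\ge1$, and it equals $(z_g-z)[1-\Phi_g(z)]$ with
\[
\Phi_g(z)=g\int_1^\infty du\;u^{z-z_g-1}\int_u^\infty v^{z_g}k'(v-1)\,dv\ .
\]
This is again the transform of a positive density. As before, $R$ is positive
and decreasing, and $\theta_g$ is the only zero with ${\rm Re}\,z\le\theta_g$.
The proofs of (i) and of the first sentence of (ii) apply unchanged, with
exponent $\theta_g$, moment $\langle l^{1+\theta_g}\rangle$ and amplitude
$gb/\{\theta_g[1-gF'(\theta_g)]\}$. By (\ref{IDENT}), the equation
$\theta_g=gF(\theta_g)$ is the one obtained in \cite{MB}.

In conclusion, the autocorrelation of the interval model obeys a closed
Volterra equation, from which we have obtained the full aging function, the
amplitude of its tail and its leading correction. The same equation proves the
decay law with exponent $\lambda$, and shows that a finite moment of order
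$2-\lambda$ is the sharp condition for it at large fixed waiting times. We have
not determined the sign of $C(s)$ at early waiting times for non-Poissonian
initial states.

\newpage
\begin{thebibliography}{99}
\bibitem{BrayRev} A. J. Bray, Adv.\ Phys.\ {\bf 43}, 357 (1994).
\bibitem{FH} D. S. Fisher and D. A. Huse, Phys.\ Rev.\ B {\bf 38}, 373 (1988).
We follow the convention of \cite{BD}. Many authors write $\lambda$ for our
$d-\lambda$.
\bibitem{Glauber} A. J. Bray, J. Phys.\ A {\bf 23}, L67 (1990).
\bibitem{NK} T. Nagai and K. Kawasaki, Physica A {\bf 134}, 483 (1986);
J. Carr and R. L. Pego, Proc.\ R. Soc.\ Lond.\ A {\bf 436}, 569 (1992);
A. D. Rutenberg and A. J. Bray, Phys.\ Rev.\ E {\bf 50}, 1900 (1994).
\bibitem{BDG} A. J. Bray, B. Derrida and C. Godr\`eche, Europhys.\ Lett.\
{\bf 27}, 175 (1994).
\bibitem{BRC} A. J. Bray, N. P. Rapapa and S. J. Cornell, Phys.\ Rev.\ E
{\bf 57}, 1370 (1998); cond-mat/9709213.
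\bibitem{GM} Th.\ Gallay and A. Mielke, J. Nonlinear Sci.\ {\bf 13}, 311
(2003); math/0209208.
\bibitem{MNP} G. Menon, B. Niethammer and R. L. Pego, Trans.\ Amer.\ Math.\
Soc.\ {\bf 362}, 6591 (2010); arXiv:0807.4473.
\bibitem{BD} A. J. Bray and B. Derrida, Phys.\ Rev.\ E {\bf 51}, R1633 (1995);
cond-mat/9411037.
\bibitem{MB} S. N. Majumdar and A. J. Bray, Phys.\ Rev.\ Lett.\ {\bf 81}, 2626
(1998); cond-mat/9805380.
\bibitem{BMS} A. J. Bray, S. N. Majumdar and G. Schehr, Adv.\ Phys.\ {\bf 62},
225 (2013); arXiv:1304.1195.
\bibitem{Ten} G. Tenenbaum, {\it Introduction to Analytic and Probabilistic
Number Theory} (Cambridge University Press, 1995), Chapter III.5.
\bibitem{Essen} M. Ess\'en, J. Analyse Math.\ {\bf 26}, 303 (1973).
\bibitem{GRS} I. M. Gelfand, D. A. Raikov and G. E. Shilov, {\it Commutative
Normed Rings} (Chelsea, New York, 1964); G. Gripenberg, S.-O. Londen and
O. Staffans, {\it Volterra Integral and Functional Equations} (Cambridge
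University Press, 1990), Chapter 4.
\bibitem{MH} S. N. Majumdar and D. A. Huse, Phys.\ Rev.\ E {\bf 52}, 270
(1995). The figure used here is that of their preprint, as quoted in
\cite{BD}.
\bibitem{BK} A. J. Bray and J. G. Kissner, J. Phys.\ A {\bf 25}, 31 (1992).
\end{thebibliography}
\end{document}
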